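# Exact Crossover Temperature in Two-Channel and Two-Impurity Kondo Models with Inequivalent Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy of the spin-1/2 multichannel Kondo model is obtained exactly in the scaling limit when each channel has its own longitudinal and transverse exchange couplings. Spin flips in different channels then have different amplitudes $y_m$ and different scaling dimensions $1-\nu_m$. For two channels, the non-Fermi liquid occurs exactly when the magnetic field $h$ vanishes and the scales $\Theta_m=[y_m\Gamma(\nu_m)]^{1/\nu_m}$ coincide. Near this surface the crossover temperature is
$$T_{\rm x}=\frac{T_0}{4}\ln^2\frac{\Theta_1}{\Theta_2}+\frac{h^2}{4T_0},\qquad T_0=\sqrt{\nu_1\nu_2\Theta_1\Theta_2}.$$
The same solution gives the free energy, critical coupling and crossover temperature of the two-impurity Kondo model with strongly Ising-like interimpurity exchange, away from its free-fermion point.

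**Keywords:** two-channel Kondo model, two-impurity Kondo model, non-Fermi liquid, Coulomb gas, Stokes multiplier

## 1. Introduction

The non-Fermi-liquid (NFL) fixed points of the two-channel and two-impurity Kondo models are unstable. A relevant perturbation removes their residual entropy $\ln\sqrt2$ below a temperature $T_{\rm x}$ and leaves a Fermi liquid. To decide whether NFL behavior is observable, one needs the critical surface and $T_{\rm x}$ as functions of the couplings.

In the two-channel model, $T_{\rm x}$ is quadratic in the field and in the channel anisotropy $\Delta J$ [1]. Yotsuhashi and Maebashi [2] fitted numerical renormalization-group data by
$$T_{\rm x}\sim D(\Delta J/J)^2e^{-1/J},\tag{1.1}$$
where $J$ is the mean coupling and $D$ is half the bandwidth. Weak-coupling scaling later gave $T_{\rm x}/T_{\rm K}\sim\Delta J^2/J^4$ up to a constant [3]. The universal crossover Green function is also known, with $T_{\rm x}$ as an input [4].

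Exact solutions exist for isotropic exchange with unequal channels [5], for anisotropic exchange with equal channels [6], and at a free-fermion value of the longitudinal coupling $J_z$ [7]. More general results have been proposed through the correspondence between ordinary differential equations and integrable models (ODE/IM) [8–11]. In all these works, spin flips in every channel have the same scaling dimension. This fails as soon as $J_{z1}\ne J_{z2}$ at finite $J_z$. Fabrizio, Gogolin and Nozières [7] derived the perturbation series for that general case. To our knowledge it has not been summed.

We sum this series for any number of channels, at all temperatures and fields, without using the Bethe ansatz. This locates the critical surface where no symmetry fixes it, and gives $T_{\rm x}$ with its coefficient. The isotropic limit corrects eq. (1.1).

The two-impurity model [12] has been solved at a free-fermion point with large Ising interimpurity exchange [13]. Away from that point, its two competing flip processes also have different dimensions, and our solution applies.

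Section 2 treats the two-channel model and §3 the two-impurity model. Section 4 is a summary.

## 2. Fully Anisotropic Two-Channel Kondo Model in a Magnetic Field

### 2.1 Model and Coulomb gas

We allow $n$ channels:
$$H=\sum_{m,k,\sigma}\epsilon_kc^\dagger_{km\sigma}c_{km\sigma}+\frac1\rho\sum_{m=1}^n\Big[J_{zm}s_m^zS^z+\frac{J_{\perp m}}2(s_m^+S^-+s_m^-S^+)\Big]-2hS^z .\tag{2.1}$$
Here $\vec s_m$ is the spin density of channel $m$ at the impurity, and $\rho$ is the density of states of a particle-hole symmetric band. Put $g_m=(4/\pi)\arctan(\pi J_{zm}/4)$.

After bosonization and the usual unitary removal of $J_{zm}$, the flip term of channel $m$ is $y_mS^-e^{i\vec a_m\cdot\vec\phi}+{\rm h.c.}$ Here $(\vec a_m)_l=\sqrt2\,\delta_{ml}-g_l/\sqrt2$, so
$$\vec a_m\cdot\vec a_l=2\delta_{ml}-\nu_m-\nu_l,\qquad \nu_m=g_m-\frac14\sum_lg_l^2 .\tag{2.2}$$
The amplitude $y_m\propto J_{\perp m}$ is normalized so that the unperturbed flip correlator at $T=h=0$ is $y_m^2\tau^{-2(1-\nu_m)}$.

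Expansion in $y_m$ gives the Anderson–Yuval gas [7]. Flips of alternating signs $e_p=\pm1$ occur at times $\tau_p$ in channels $m_p$, and the signs add to zero in each channel. The weight is
$$e^{2h\int S^zd\tau}\prod_py_{m_p}d\tau_p\prod_{p<q}\Big|\frac{\sin\pi T(\tau_p-\tau_q)}{\pi T}\Big|^{e_pe_q\,\vec a_{m_p}\cdot\vec a_{m_q}} .\tag{2.3}$$

Map time to the unit circle by $e^{2\pi iT\tau}$. Let channel $m$ have $k_m$ flips of each sign, and write $k=\sum k_m$ and $\mathbf k!=\prod k_m!$. Denote the down flips by $u_i=e^{i\alpha_i}$ and the up flips by $v_i=e^{i\beta_i}$. Both $u_i$ and $v_i$ belong to channel $m(i)$, and we set $b_i=\nu_{m(i)}$. Define
$$w_i=\frac{\prod_j|u_i-v_j|}{\prod_{l\ne i}|u_i-u_l|},\qquad w_j'=\frac{\prod_i|u_i-v_j|}{\prod_{l\ne j}|v_j-v_l|}.$$
Let $C=\det[1/(u_i-v_j)]$, and let $C_m$ be its principal minor on channel $m$. By Cauchy's determinant formula, the impurity partition function is
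$$Z=\sum_{\mathbf k}\mathbf z^{\mathbf k}Z_{\mathbf k},\qquad z_m=\Big(\frac{\Theta_m}{2\pi T}\Big)^{2\nu_m},\qquad \Theta_m=[y_m\Gamma(\nu_m)]^{1/\nu_m},\tag{2.4}$$
$$Z_{\mathbf k}=\frac1{(\mathbf k!)^2}\int d^k\alpha\,d^k\beta\;e^{\kappa(\pi-\theta)}\prod_m|C_m|^2\prod_i\frac{(w_iw_i')^{b_i}}{\Gamma(b_i)^2}.\tag{2.5}$$
Here $\kappa=h/\pi T$ and $Z_{\mathbf 0}=2\cosh\pi\kappa$. The integral covers all configurations in which the sets $\{u_i\}$ and $\{v_j\}$ alternate. The angle $\theta\in(0,2\pi)$ is the total length of the arcs on which the spin is down.

These integrals converge for $\nu_m\ge1$. At physical values they have short-time divergences. Symmetry allows no relevant operators other than the identity and the terms already present, so the divergences only shift the energy by a constant. As is standard for this gas [14], we define the scaling limit by analytic continuation of each $Z_{\mathbf k}$ in the $\nu_m$.

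### 2.2 Crossover temperature $T_{\rm x}$

Consider the equation
$$(\pi T)^2\Psi''=[V(x)-h^2]\Psi,\qquad V(x)=e^{2x}\prod_{m=1}^n\big[1-\Theta_m^{2\nu_m}e^{-2\nu_mx}\big].\tag{2.6}$$
For large ${\rm Re}\,x$, expand $\sqrt V$ in the exponentials $e^{(1-2\mathbf k\cdot\boldsymbol\nu)x}$, and let $W(x)$ be its termwise antiderivative. For $j=0,\pm1$, let $\Psi_j$ be the solution that decays along ${\rm Im}\,x=j\pi$, normalized by
$$\Psi_j\simeq i^je^{-x/2}\exp[-(-1)^jW(x)/\pi T].\tag{2.7}$$

**Theorem 1.** *Let all $\nu_m>0$, with $2\mathbf k\cdot\boldsymbol\nu\neq1$ for every $\mathbf k$. The series (2.4) converges for all $\mathbf z$, and its sum is the Stokes multiplier defined by*
$$\Psi_1+\Psi_{-1}=Z\,\Psi_0 .\tag{2.8}$$

Adding a constant $c$ to $W$ multiplies $Z$ by $e^{2c/\pi T}$, which is an energy shift. At the excluded values of $\boldsymbol\nu$, the pole of $W$ is such a constant. Subtracting it extends the theorem to those values.

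**Theorem 2.** *Let $n=2$ and $0<\nu_1,\nu_2<1$.*

*(i) The residual entropy is $\ln\sqrt2$ if $\Theta_1=\Theta_2$ and $h=0$. Otherwise it is zero.*

*(ii) Define*
$$T_{\rm x}=\frac{T_0}4\ln^2\frac{\Theta_1}{\Theta_2}+\frac{h^2}{4T_0},\qquad T_0=\sqrt{\nu_1\nu_2\Theta_1\Theta_2}.\tag{2.9}$$
*As $T/T_0\to0$ at fixed $\eta=T_{\rm x}/\pi T$, the entropy tends to*
$$S_{\rm imp}=\eta\,\psi(\eta+\tfrac12)-\eta-\ln\Gamma(\eta+\tfrac12)+\tfrac12\ln2\pi ,\tag{2.10}$$
*where $\psi$ is the digamma function.*

Equation (2.10) is the scaling function of refs. [2,7], and $T_{\rm x}$ has the normalization of ref. [2]. Part (i) says that a difference in $J_z$ is compensated exactly when
$$[y_1\Gamma(\nu_1)]^{1/\nu_1}=[y_2\Gamma(\nu_2)]^{1/\nu_2}.\tag{2.11}$$

As a check, take $\nu_1=\nu_2=1/2$ and $h=0$. Near the critical surface, eq. (2.9) gives $2T_{\rm x}=\pi(y_1-y_2)^2$. This is the resonance width found in ref. [7].

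For equal $\nu_m$, eq. (2.6) reduces to known ODE/IM equations. These are due to ref. [8] for one channel, ref. [9] for equal amplitudes, ref. [10] for unequal amplitudes, and ref. [11] for the isotropic limit. The new statement is that every factor in $V$ may have its own exponent.

### 2.3 Derivation of the partition function

We prove Theorem 1 by writing $Z_{\mathbf k}$ as the trace of a product of two triangular operators. For one channel, the calculation is related to the Jack-polynomial expansion of ref. [14] and the $Q$-operator of ref. [15]. For unequal exponents we need neither eigenfunctions nor commutativity, because the trace involves only diagonal entries.

Until the last paragraph of the proof, assume that $\nu_m>1$, that $1,\nu_1,\dots,\nu_n$ are rationally independent, and that $\kappa\ne0$. Write $N=\sum_ib_i=\mathbf k\cdot\boldsymbol\nu$.

**Step 1: change of variables.** We use the circular form of the Dixon–Anderson substitution [16]. Define $c_i$ by
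$$R(t)=\prod_j\frac{t-v_j}{t-u_j}=1-\sum_i\frac{c_iu_i}{t-u_i}.\tag{2.12}$$
On the unit circle, $e^{-i\theta/2}R$ is real, and it is negative precisely on the spin-down arcs. Hence $c_i=ie^{i\theta/2}w_i$. Since $R(0)=e^{i\theta}$, we have $\sum w_i=2\sin(\theta/2)$ and
$$e^{-i\theta/2}R(e^{i\varphi})=\cos\frac\theta2-\frac12\sum_iw_i\cot\frac{\varphi-\alpha_i}2 .\tag{2.13}$$

For any positive $w_i$, the right side has exactly one zero between consecutive poles. At fixed $u$, the alternating sets $\{v_j\}$ therefore correspond one-to-one to
$$c_i=(e^{i\theta}-1)p_i,\qquad 0<\theta<2\pi,\qquad p_i>0,\qquad\sum p_i=1 .$$
From $\partial\ln c_i/\partial v_j=-1/(u_i-v_j)$, the Jacobian is
$$|C|\,d^k\beta=\frac{d\theta}{2\sin(\theta/2)}\,\frac{d^{k-1}p}{\prod_ip_i}.\tag{2.14}$$
Differentiating eq. (2.13) at $\varphi=\beta_j$ also gives
$$\sum_i\frac{w_iw_j'}{|u_i-v_j|^2}=1 .\tag{2.15}$$

**Step 2: trace formula.** For complex $a$, define a kernel on the $k$-torus by
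$$\mathcal A_a(u,v)=e^{a(\pi-\theta)}\,\frac{|C|}{C}\prod_i\frac{w_i^{b_i}}{\Gamma(b_i)\,(u_i-v_i)}\tag{2.16}$$
when the two sets alternate, and by zero otherwise.

Let $\Pi$ symmetrize the variables within each channel. It commutes with $\mathcal A_a$. Because $C$ is antisymmetric in $v$, the kernel of $\mathcal A_a\Pi$ is obtained by replacing $\prod_i(u_i-v_i)^{-1}$ with $\prod_mC_m/\mathbf k!$. The ratio $\prod_mC_m/C$ is real and is unchanged by exchanging $u$ and $v$. This exchange sends $\theta$ to $2\pi-\theta$ and $w$ to $w'$. Therefore
$$Z_{\mathbf k}={\rm Tr}\,(\mathcal A_a\Pi\,\mathcal A_{a'}\Pi),\qquad a-a'=\kappa .\tag{2.17}$$

To justify the trace, work in $L^2$ with weight $|\Delta(u)|^2$, where $\Delta$ is the Vandermonde determinant. Since $|\Delta(u)/\Delta(v)|^2=\prod_iw_i'/w_i$,
$$\Big|\frac{\Delta(u)}{\Delta(v)}\mathcal A_a(u,v)\Big|^2\le{\rm const}\prod_iw_i^{2b_i-2}\,\frac{w_iw_i'}{|u_i-v_i|^2}.$$
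This is bounded, by eq. (2.15) and $w_i\le2$. Both operators are thus Hilbert–Schmidt, and the trace of their product equals the integral (2.5).

**Step 3: triangularity.** Apply $\mathcal A_a$ to a monomial $u^\lambda=\prod u_i^{\lambda_i}$ with $\lambda\in\mathbb Z^k$. Summing over the labelings of $\{v_j\}$ and using eq. (2.14) gives
$$\mathcal A_au^\lambda=\int d\mu\;P_\lambda,\qquad P_\lambda=\frac{\det[v_j^{\lambda_i}B_{ij}]}{\det B},\qquad B_{ij}=\frac1{u_i-v_j},\tag{2.18}$$
$$d\mu=e^{a(\pi-\theta)}\Big(2\sin\frac\theta2\Big)^{N-1}d\theta\;\prod_i\frac{p_i^{b_i-1}}{\Gamma(b_i)}\,d^{k-1}p .$$
The measure $d\mu$ does not depend on $u$.

Put $Y_{il}=u_i\delta_{il}+c_lu_l$. The equations $R(v_j)=0$ state that $(YB)_{ij}=v_jB_{ij}$. Hence $P_\lambda=\det[(Y^{\lambda_i})_{il}]$. Since $\det Y=e^{i\theta}\prod u_i$, this is a Laurent polynomial in $u$ at fixed $(\theta,p)$, with bounded coefficients.

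To find its extreme terms, take $\theta\ne\pi$, set $u_i=L^{\gamma_i}$ with distinct real $\gamma_i$, and let $L\to\infty$. Relabel so that $\gamma_1>\dots>\gamma_k$. By eq. (2.12),
$$v_j/u_j\to q_j/q_{j-1},\qquad q_j=1+c_1+\dots+c_j,\qquad q_0=1 .$$
The $q_j$ lie on the chord from $1$ to $e^{i\theta}$, so they are nonzero. The matrix $u_iB_{ij}$ tends to a triangular matrix with nonzero diagonal. Thus
$$P_\lambda=[1+o(1)]\prod_iv_i^{\lambda_i}+\sum_{\sigma\ne1}o(1)\prod_iv_{\sigma(i)}^{\lambda_i},\tag{2.19}$$
where $\sigma$ runs over permutations.

Since $\gamma$ is arbitrary, all exponents of $P_\lambda$ lie in the convex hull of the permutations of $\lambda$. Choosing $\gamma$ in the same order as a vertex of this hull isolates the coefficient of that vertex. By eq. (2.19), it vanishes unless the vertex is $\lambda$ itself. Points of the hull that are not vertices have smaller Euclidean norm. Hence
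$$\mathcal A_au^\lambda=d_a(\lambda)\,u^\lambda+(\text{monomials }u^{\lambda'}\text{ with }|\lambda'|<|\lambda|).\tag{2.20}$$
With labels ordered so that $\lambda_1\ge\dots\ge\lambda_k$, the diagonal entry is
$$d_a(\lambda)=\int d\mu\prod_j(q_j/q_{j-1})^{\lambda_j}.$$

**Step 4: diagonal entries.** Put $t=q_k=e^{i\theta}$ and $\omega=ia+(1-N)/2$. Then
$$e^{a(\pi-\theta)}\big(2\sin\tfrac\theta2\big)^{N-1}=(-t)^\omega(1-t)^{N-1}.$$
At fixed $p$, the product $\prod_j(q_j/q_{j-1})^{\lambda_j}$ is $t^{\lambda_k}$ times a polynomial in $t$. For ${\rm Re}\,\omega+\lambda_k>0$ we may collapse the circle onto $[0,1]$. This replaces $\int d\theta\,(-t)^\omega$ by $2\sin\pi\omega\int_0^1dt\,t^{\omega-1}$.

The remaining measure becomes $\prod_j(q_{j-1}-q_j)^{b_j-1}dq_j/\Gamma(b_j)$ on $1>q_1>\dots>q_k>0$. In the variables $q_j/q_{j-1}$ the integral factors into beta integrals:
$$d_a(\lambda)=2\sin\pi\omega\prod_{j=1}^k\frac{\Gamma(\omega+\lambda_j+N-N_j)}{\Gamma(\omega+\lambda_j+N-N_{j-1})},\qquad N_j=b_1+\dots+b_j .\tag{2.21}$$
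This holds for all $a$ by analyticity. Factors with equal $\lambda_j$ telescope, so their order is immaterial.

Now orthonormalize the symmetrized monomials in order of increasing $|\lambda|$. In the resulting basis, both operators in eq. (2.17) are triangular with diagonal (2.21). Choose $a$ and $a'$ so that $\omega=s-N\pm i\kappa/2$, and define
$$G(s)=\Gamma(s+\tfrac{i\kappa}2)\Gamma(s-\tfrac{i\kappa}2),\qquad\Omega(s)=2\cosh\pi\kappa-2\cos2\pi s .$$
For $\mathbf k\ne\mathbf 0$ and any generic $s$, we obtain
$$Z_{\mathbf k}=\Omega(s-N)\sum_\lambda\prod_{j=1}^k\frac{G(s+\lambda_j-N_j)}{G(s+\lambda_j-N_{j-1})}.\tag{2.22}$$
The sum runs over $\mathbb Z^k$ modulo permutations within channels. Each term is evaluated with the labels ordered as above. The $j$th factor is $O(|\lambda_j|^{-2b_j})$, so convergence is absolute. For $k=1$, eq. (2.22) is Dougall's bilateral sum.

**Step 5: the Stokes multiplier.** With $\xi=2(x-\ln2\pi T)$, eq. (2.6) reads
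$$\big(\partial_\xi^2+\tfrac14\kappa^2\big)\Psi=e^\xi\prod_m(1-z_me^{-\nu_m\xi})\,\Psi .\tag{2.23}$$
For $\nu_m>1$ we have $W-e^x\to0$. Volterra iteration from $+\infty$ gives, up to a common constant,
$$\Psi_0=\sum_{\mathbf k}\mathbf z^{\mathbf k}f_{\mathbf k}(\xi),\qquad\Psi_{\pm1}=\sum_{\mathbf k}\mathbf z^{\mathbf k}e^{\mp2\pi i\mathbf k\cdot\boldsymbol\nu}f_{\mathbf k}(\xi\mp2\pi i).$$
Here $f_{\mathbf 0}=2K_{i\kappa}(2e^{\xi/2})$, and $f_{\mathbf k}/f_{\mathbf 0}\to0$ as $\xi\to+\infty$ for $\mathbf k\neq\mathbf 0$.

By the Frobenius method, each $f_{\mathbf k}$ is a convergent sum of exponentials $e^{-s\xi}$. Our genericity assumption excludes logarithms. The coefficients of this sum are the residues of $\hat f_{\mathbf k}(s)=\int e^{s\xi}f_{\mathbf k}\,d\xi$, continued from large ${\rm Re}\,s$. Equation (2.8) therefore holds if every function
$$\Xi_{\mathbf k}(s)=\sum_{\mathbf l\le\mathbf k}Z_{\mathbf k-\mathbf l}\hat f_{\mathbf l}(s)-2\cos[2\pi(s-\mathbf k\cdot\boldsymbol\nu)]\,\hat f_{\mathbf k}(s)\tag{2.24}$$
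is entire.

Divide eq. (2.23) by its potential, expand in $\mathbf z$, and transform. Since $G(s+1)=(s^2+\kappa^2/4)G(s)$, the functions $X_{\mathbf k}=\hat f_{\mathbf k}/G$ satisfy
$$X_{\mathbf k}(s)=\sum_{\mathbf 0\le\mathbf j\le\mathbf k}\frac{G(s-\mathbf j\cdot\boldsymbol\nu)}{G(s)}\,X_{\mathbf k-\mathbf j}(s-\mathbf j\cdot\boldsymbol\nu-1).\tag{2.25}$$
We have $\hat f_{\mathbf 0}=G$, and large $\xi$ dominates the transform at large $s$. Hence $X_{\mathbf k}(s+r)\to\delta_{\mathbf k\mathbf 0}$ as the integer $r\to+\infty$.

A solution of eq. (2.25) is determined by these limits. Indeed, the lowest nonzero component of a difference of two solutions is periodic, so it equals its own limit.

Equation (2.25) is preserved under multiplication by a power series in $\mathbf z$ with constant coefficients. It is also preserved when $X_{\mathbf k}$ is multiplied by a 1-periodic function of $s-\mathbf k\cdot\boldsymbol\nu$. Thus $\Xi_{\mathbf k}/G$ is a solution, with limit $Z_{\mathbf k}-2\cos(2\pi s)\,\delta_{\mathbf k\mathbf 0}$.

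Let $\Sigma_{\mathbf k}(s)$ be the sum in eq. (2.22) restricted to $\lambda_j\le0$, with $\Sigma_{\mathbf 0}=1$. Separating the entries with $\lambda_j=0$ shows that it solves eq. (2.25). So does $\Omega(s-N)\Sigma_{\mathbf k}(s)$, and by eq. (2.22) this has the same limit as $\Xi_{\mathbf k}/G$. Therefore
$$\Xi_{\mathbf k}(s)=G(s)\,\Omega(s-N)\,\Sigma_{\mathbf k}(s).$$
With $\lambda_0=N_0=0$, each term on the right can be regrouped as
$$\prod_{j=0}^{k-1}\frac{G(s+\lambda_j-N_j)}{G(s+\lambda_{j+1}-N_j)}\;\times\;G(s+\lambda_k-N)\,\Omega(s-N).$$
The ratios are polynomials, because $\lambda_j-\lambda_{j+1}$ is a nonnegative integer. In the last factor, the zeros of $\Omega$ cancel the poles of $G$. Each term is thus entire. The series converges locally uniformly off a discrete set, and hence everywhere by the maximum principle. This proves eq. (2.8) under the assumptions made.

Finally, the Liouville–Green solutions (2.7) exist for all ${\rm Re}\,\nu_m>0$ [17]. They are entire in $\mathbf z$ and analytic in $\boldsymbol\nu$, apart from the poles of $W$. The same holds for their Stokes multiplier. Its Taylor coefficients are therefore the analytic continuations of the $Z_{\mathbf k}$. The case $\kappa=0$ follows by continuity. ∎

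### 2.4 Scaling function for entropy in the crossover regime

We now prove Theorem 2. Put $Q=V-h^2$, and let $x_0\ge\max_m\ln\Theta_m$ be its largest real zero. This zero is simple unless $\Theta_1=\Theta_2$ and $h=0$.

Normalize the $\Psi_j$ with $I(x)=\int_{x_0}^x\sqrt Q$ in place of $W$, and call the resulting multiplier $\tilde Z$. Then
$$Z=e^{-E_0/T}\tilde Z,\qquad E_0=-\frac2\pi\lim_{x\to\infty}(W-I).\tag{2.26}$$
The constant $E_0$ is independent of $T$ and does not affect the entropy.

We use the Liouville–Green error bound [17, Ch. 6, §11]. Along a path to infinity on which $(-1)^j{\rm Re}\,I$ increases to $+\infty$, the decaying solution is
$$\Psi_j=i^jQ^{-1/4}e^{-(-1)^jI/\pi T}(1+\varepsilon),\qquad|\varepsilon|\le\exp\Big[\pi T\int_x^\infty\big|Q^{-1/4}(Q^{-1/4})''\,dx\big|\Big]-1 .\tag{2.27}$$
A corresponding bound holds for its derivative.

For $\Psi_0$ we use the real axis. For $\Psi_1$, go vertically from $x_0$ to $x_0+i\pi/4$, then at $45^\circ$ to a height slightly above $\pi/2$, and then horizontally to the right. On this path each bracket in $V$ has argument in $(0,\pi/2)$. If the final height is close enough to $\pi/2$, it follows that
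$$2\,{\rm Im}\,x<\arg V<2\pi .$$
Subtracting $h^2$ moves the argument toward $\pi$, so $\min(2\,{\rm Im}\,x,\pi)<\arg Q<2\pi$. On each of the three pieces, $\arg dI=\frac12\arg Q+\arg dx$ then lies in $(\pi/2,3\pi/2)$. Thus ${\rm Re}\,I$ decreases, as required. The conjugate path serves for $\Psi_{-1}$.

*Simple zero.* The error in eq. (2.27) is $O(T|x-x_0|^{-3/2})$ near $x_0$. Rescale $x-x_0$ by $T^{2/3}$ and let $T\to0$. The equation tends to Airy's equation, and the $\Psi_j$ tend to its three decaying solutions. The identity
$${\rm Ai}(\zeta)=e^{i\pi/3}{\rm Ai}(e^{-2\pi i/3}\zeta)+e^{-i\pi/3}{\rm Ai}(e^{2\pi i/3}\zeta)$$
gives $\tilde Z\to1$.

*Crossover regime.* Put $x=\frac12\ln(\Theta_1\Theta_2)+\zeta\sqrt{\pi T/4T_0}$. At fixed $\eta$, both $\ln(\Theta_1/\Theta_2)$ and $h/T_0$ are $O(\sqrt{T/T_0})$. Expanding the two brackets in $V$ shows that eq. (2.6) tends, locally uniformly, to
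$$\Psi_{\zeta\zeta}=(\tfrac14\zeta^2-\eta)\Psi ,$$
with $\pi T\eta$ given by eq. (2.9).

The error in eq. (2.27) is $O(|\zeta|^{-2})$ at large $|\zeta|$, uniformly as $T\to0$. The limiting exponent is
$$I/\pi T=\tfrac14\zeta^2-\eta\ln\zeta+\tfrac12\eta\ln(\eta/e)+o(1).$$
These asymptotic forms identify the limits of the $\Psi_j$. Up to a common factor they are
$$\Psi_0\to(\eta/e)^{-\eta/2}\mathcal D_{\eta-1/2}(\zeta),\qquad\Psi_{\pm1}\to(\eta/e)^{\eta/2}e^{\mp i\pi(\eta-1/2)/2}\mathcal D_{-\eta-1/2}(\mp i\zeta),$$
where $\mathcal D_p$ is the parabolic cylinder function. Its connection formula is
$$\sqrt{2\pi}\,\mathcal D_p(\zeta)=\Gamma(p+1)\sum_\pm e^{\pm i\pi p/2}\mathcal D_{-p-1}(\pm i\zeta).$$
Hence
$$\tilde Z\to\frac{\sqrt{2\pi}\,(\eta/e)^\eta}{\Gamma(\eta+\frac12)}.\tag{2.28}$$

The same paths remain valid when $T$ has a small complex phase. By Cauchy's formula, both limits may therefore be differentiated with respect to $\ln T$. Then $S_{\rm imp}=\partial_T(T\ln\tilde Z)$ tends to zero for a simple zero, and to eq. (2.10) in the crossover regime. Setting $\eta=0$ gives $\ln\sqrt2$. ∎

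The proof also shows that $E_0$ is the ground-state energy. The magnetization at $T=0$ is therefore
$$M=-\frac12\frac{\partial E_0}{\partial h}=\frac h\pi\int_{x_0}^\infty\frac{dx}{\sqrt{V-h^2}}.\tag{2.29}$$

### 2.5 Isotropic exchange with a band-width cutoff

To compare with eq. (1.1), we use the standard identification of the isotropic scaling theory with the limit $\nu_m\to0$. Keep $T_0$ and $\ell=\ln(\Theta_1/\Theta_2)$ fixed. After a shift of $x$,
$$V\to4T_0^2e^{2x}(x^2-\ell^2/4),$$
which is the potential proposed in ref. [11]. The argument of §2.4 applies to it with the same paths. We fix $T_0$ and $\ell$ by matching to weak-coupling perturbation theory.

In eq. (2.29), substitute $V=h^2e^{2s}$. The weight $(e^{2s}-1)^{-1/2}$ has integral $\pi/2$ and mean $s=\ln2$. At high field this gives
$$2M=1-\tfrac12(j_1+j_2)+\tfrac14(j_1+j_2)^2+O(j^3),\tag{2.30}$$
where $j_{1,2}=1/(x\mp\ell/2)$ are evaluated at $V(x)=4h^2$.

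For a flat band on $[-D,D]$, let the field act on the conserved total spin, so that it is not renormalized. The impurity ground-state energy to second order is
$$-h+\frac h2\sum_mJ_m-\frac14\sum_mJ_m^2\int_h^D\!\!\int_h^D\frac{d\epsilon\,d\epsilon'}{\epsilon+\epsilon'}+{\rm const}+O(h^2/D).$$
For $h\ll D$, this yields
$$2M=1-\tfrac12\sum_m\big[J_m+J_m^2\ln(D/2h)\big]+O(J^3).\tag{2.31}$$
Match the values and logarithmic derivatives of eqs. (2.30) and (2.31), extrapolated to $2h=D$:
$$\sum j_m-\tfrac12\Big(\sum j_m\Big)^2=\sum J_m+O(J^3),\qquad\sum j_m^2=\sum J_m^2+O(J^3).$$

Thus $(j_1-j_2)^2$ is a symmetric series in $J_1,J_2$ with leading term $\Delta J^2$. It vanishes for $J_1=J_2$, so it equals $\Delta J^2[1+O(J)]$. For $|\Delta J|\ll J^2$, the first relation gives $x=1/J-1+O(J)$. Using $V(x)=D^2$, we find, with relative errors $O(J)$,
$$|\ell|=\frac{|\Delta J|}{J^2},\qquad T_0=\frac e2DJe^{-1/J},\qquad T_{\rm x}=\frac e8\,D\,\frac{\Delta J^2}{J^3}\,e^{-1/J}+\frac{h^2}{4T_0}.\tag{2.32}$$

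The fit (1.1) therefore lacks a factor $1/J$ as $J\to0$. The NFL window requires $\Delta J^2\ll J^4$, in agreement with ref. [3]. This is stricter than the condition $\Delta J^2\ll J^3$ of ref. [2], but it still allows $D|\Delta J|\gg T_{\rm K}$, as that paper concluded.

## 3. Two-Impurity Kondo Model

### 3.1 Model

Let spin $\vec S_m$ couple only to channel $m$, with the anisotropic exchange of eq. (2.1). Add
$$H_{\rm L}=K_zS_1^zS_2^z+\tfrac12K_\perp(S_1^+S_2^-+S_1^-S_2^+)-h(S_1^z-S_2^z).\tag{3.1}$$
We take the scaling limit of small $K_\perp$ and $J_{\perp m}$ at fixed $0<K_z\ll D$, with $T,h\ll K_z$.

The states $|{\uparrow\downarrow}\rangle$ and $|{\downarrow\uparrow}\rangle$ form a pseudospin, and the other two states lie $K_z/2$ higher. Removing $J_{zm}$ attaches $e^{-ig_m\phi_m/\sqrt2}$ to $S_m^-$. The pseudospin then flips in two ways.

- **Direct exchange.** Its amplitude is $y_K\propto K_\perp$, and its charge vector is $\vec a_K=(-g_1,g_2)/\sqrt2$.
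- **Two successive Kondo flips** [18]. The charge vector is $\vec a_J=\vec a_K+\sqrt2\,(1,-1)$. The two orders of the flips give an amplitude of magnitude $y_J=4y_1y_2/K_z$.

Here $y_1,y_2$ are the single-impurity flip amplitudes. All amplitudes are normalized by their long-time correlators, as in §2.1. Writing $|\vec a|^2=2(1-\nu)$, we have
$$\nu_K=1-\tfrac14(g_1^2+g_2^2),\qquad\nu_J=1-\tfrac14\big[(2-g_1)^2+(2-g_2)^2\big].\tag{3.2}$$

Since $|\vec a_J-\vec a_K|^2=4$, we also have $\vec a_J\cdot\vec a_K=-\nu_J-\nu_K$. This is precisely the relation (2.2). Alternation and charge neutrality force each type of flip to be neutral separately, so the signs of the amplitudes drop out.

The partition function is therefore eq. (2.4), with $J$ and $K$ as the two channels. Theorem 1 gives the free energy throughout this scaling regime.

### 3.2 Critical coupling and crossover temperature

Assume that both flips are relevant, $0<\nu_J,\nu_K<1$. For $g_1=g_2=g$ this means $2-\sqrt2<g<\sqrt2$. Only the point $g_1=g_2=1$ is a free-fermion model of the type solved by Gan [13].

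By Theorem 2, the NFL point is at $h=0$ and
$$y_K^{\rm c}=\frac1{\Gamma(\nu_K)}\left[\frac{4y_1y_2\,\Gamma(\nu_J)}{K_z}\right]^{\nu_K/\nu_J}.\tag{3.3}$$
For small displacements from it, eq. (2.9) gives
$$T_{\rm x}=\frac{T_0}4\left[\frac{\delta K_\perp}{\nu_KK_\perp}-\frac1{\nu_J}\Big(\frac{\delta J_{\perp1}}{J_{\perp1}}+\frac{\delta J_{\perp2}}{J_{\perp2}}\Big)\right]^2+\frac{h^2}{4T_0},\tag{3.4}$$
$$T_0=\sqrt{\nu_J\nu_K}\,\big[y_K^{\rm c}\,\Gamma(\nu_K)\big]^{1/\nu_K}.$$

In this regime, the similarity of the two models observed in ref. [2] becomes an identity of partition functions, valid above as well as below $T_0$. The couplings play different roles, however. Changing $J_{\perp1}/J_{\perp2}$ at fixed product leaves the two-impurity model critical.

## 4. Summary

We have summed the Anderson–Yuval series of the multichannel Kondo model with independent longitudinal and transverse couplings in every channel. The partition function is the Stokes multiplier of eq. (2.6).

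For two channels, the critical surface is eq. (2.11) and the crossover temperature is eq. (2.9). Weak-coupling matching in the isotropic limit gives eq. (2.32), which replaces the fitted form (1.1).

For two impurities with strongly Ising-like exchange, the same solution gives the critical coupling (3.3) and the crossover temperature (3.4).

These results concern the scaling limit. They do not cover Kondo scales comparable to the bandwidth, or the SU(2)-symmetric two-impurity model, in which all four impurity states take part.

## References

[1] H. B. Pang and D. L. Cox, Phys. Rev. B **44** (1991) 9454; I. Affleck, A. W. W. Ludwig, H. B. Pang and D. L. Cox, Phys. Rev. B **45** (1992) 7918.

[2] S. Yotsuhashi and H. Maebashi, arXiv:cond-mat/0203506.

[3] M. Pustilnik, L. Borda, L. I. Glazman and J. von Delft, Phys. Rev. B **69** (2004) 115316.

[4] E. Sela, A. K. Mitchell and L. Fritz, Phys. Rev. Lett. **106** (2011) 147202.

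[5] N. Andrei and A. Jerez, Phys. Rev. Lett. **74** (1995) 4507.

[6] G. Zaránd, T. Costi, A. Jerez and N. Andrei, Phys. Rev. B **65** (2002) 134416.

[7] M. Fabrizio, A. O. Gogolin and Ph. Nozières, Phys. Rev. B **51** (1995) 16088.

[8] P. Dorey and R. Tateo, J. Phys. A **32** (1999) L419 and Nucl. Phys. B **563** (1999) 573; V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Phys. **102** (2001) 567.

[9] S. L. Lukyanov, Nucl. Phys. B **784** (2007) 151.

[10] G. A. Kotousov and S. L. Lukyanov, JHEP **09** (2021) 201; J. Wu, SciPost Phys. **15** (2023) 248.

[11] D. Gaiotto, J. H. Lee and J. Wu, arXiv:2003.06694; D. Gaiotto, J. H. Lee, B. Vicedo and J. Wu, JHEP **01** (2022) 175.

[12] B. A. Jones, C. M. Varma and J. W. Wilkins, Phys. Rev. Lett. **61** (1988) 125.

[13] J. Gan, Phys. Rev. B **51** (1995) 8287.

[14] P. Fendley, F. Lesage and H. Saleur, J. Stat. Phys. **79** (1995) 799; P. Fendley and H. Saleur, Phys. Rev. Lett. **75** (1995) 4492.

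[15] V. B. Kuznetsov, V. V. Mangazeev and E. K. Sklyanin, arXiv:math/0306242.

[16] G. W. Anderson, Forum Math. **3** (1991) 415; P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010), Ch. 4.

[17] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[18] M. Garst, S. Kehrein, T. Pruschke, A. Rosch and M. Vojta, Phys. Rev. B **69** (2004) 214413.
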